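\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title[Min-max levels for singularities of both signs]{Dirac-Coulomb min-max levels for critical singularities of both signs}
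\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the gap eigenvalues of the three-dimensional Dirac operator $D_0+V$ when the real potential $V$ has Coulomb singularities of both signs. We prove min-max formulas for potentials lying between an attractive and a repulsive Coulomb potential, each generated by a charge distribution whose mass may reach the critical value $1$. The formulas hold in every subspace of $H^{1/2}$ which contains a dense subspace of $H^1$. This extends a theorem of Esteban, Lewin and S\'er\'e on potentials bounded from above. Repulsive singularities had so far been treated up to the coupling $2/(\pi/2+2/\pi)$. We also construct a distinguished self-adjoint extension under the sole assumption $|V(x)|\le 1/|x|$, and we show essential self-adjointness when $|V(x)|\le\sqrt3/(2|x|)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
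\tableofcontents

The energies of a relativistic electron bound by an electrostatic potential $V$ lie in a gap of the essential spectrum of the Dirac operator $D_0+V$. They cannot be reached by minimization, and one uses instead the levels
\begin{equation}\label{eq:minmax}
\lambda_F^{(k)}=\inf_{\substack{W\subset F,\ \dim W=k\\ W\cap N=\{0\}}}\ \sup_{0\neq\Psi\in W+N}\frac{\ps{\Psi,(D_0+V)\Psi}}{\|\Psi\|^2}.
\end{equation}
Here $N$ is a fixed space of negative directions and $F$ is a space of trial functions. Talman~\cite{Ta} and Datta--Devaiah~\cite{DD} took for $N$ the lower spinors. The other classical choice is the negative spectral subspace of $D_0$. A general theory of such formulas was given by Dolbeault, Esteban and S\'er\'e~\cite{DES00}.

For strong singularities the operator has many self-adjoint extensions, and the choice of $F$ becomes delicate. After work of Morozov and M\"uller~\cite{MM}, Esteban, Lewin and S\'er\'e~\cite{ELS19} considered potentials with
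\begin{equation}\label{eq:ELS}
V(x)\ge-\frac{\nu}{|x|},\qquad \sup V<1+\sqrt{1-\nu^2},\qquad 0<\nu\le1 .
\end{equation}
Their main theorem says that both classical choices of $N$ give the eigenvalues of the distinguished extension, for every $F$ between $C_c^\infty(\R^3\setminus\{0\})$ and $H^{1/2}$.

They later treated $V=-\mu*|x|^{-1}$ for positive measures with atoms of weight less than $1$~\cite{ELS21}. Ammari and Qiu~\cite{AQ} recently proved that the first eigenvalue of this operator is at least $\sqrt{1-\nu^2}$ when $\mu(\R^3)=\nu\le1$. The abstract theory was completed in~\cite{SST,DES23}. The work closest to ours is~\cite{DES23}. It covers several critical attractive centers, as well as
\[
V(x)=-\frac{\nu_1}{|x|}+\frac{\nu_2}{|x-x_0|},\qquad \nu_1\le1,\qquad \nu_2\le\frac{2}{\pi/2+2/\pi}\simeq0.906 .
\]
The classical formulas cannot go further. With a repulsive singularity, the supremum in~\eqref{eq:minmax} is always infinite for Talman's choice, and it is infinite for the free projectors as soon as $\nu_2$ exceeds this constant~\cite{EPS}.

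In this paper we reach the whole range $\nu_1,\nu_2\le1$. Our main result replaces~\eqref{eq:ELS} by
\[
-\mu_1*\frac1{|x|}\le V\le\mu_2*\frac1{|x|}+c,\qquad 0\le c<\sqrt{1-\nu_1^2}+\sqrt{1-\nu_2^2},
\]
where the $\mu_i$ are nonnegative measures of masses $\nu_i\le1$. For a repulsive point charge, $N$ is an explicit rotation of Talman's space which does not depend on $V$. The borderline class $|V(x)|\le1/|x|$ is covered too. To our knowledge, even a distinguished extension was not known for this class. These results come from a general theorem in which no pointwise lower bound and no smallness is imposed on $V$.

The preprint~\cite{AQ} is used only in Lemma~\ref{lem:HD}, and only for measures which are not point charges. We do not treat two space dimensions. Nor do we give a min-max formula when a repulsive singularity of strength exactly $1$ coexists with another repulsive singularity.

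Section~\ref{sec:domains} introduces the rotated projectors and states the results on self-adjointness. The min-max formulas are stated in Section~\ref{sec:minmax}. Sections~\ref{sec:proof-general}--\ref{sec:proof-sa} contain the proofs.

\section{Domains for potentials of both signs}\label{sec:domains}

\subsection{The free Dirac operator and the rotated projectors}
We take $\hbar=m=c=1$, so that the letter $c$ is free for other use. With $T=-i\sigma\cdot\nabla$,
\[
D_0=-i\alpha\cdot\nabla+\beta=\begin{pmatrix}1&T\\T&-1\end{pmatrix}
\]
acts on spinors $\Psi=(\varphi,\chi)$ in $L^2=L^2(\R^3,\C^4)$. We put $\|\Psi\|_{H^s}=\||D_0|^s\Psi\|$ and $\cC=C_c^\infty(\R^3,\C^4)$. Scalar products are linear on the right. All our potentials satisfy
\begin{equation}\label{eq:H}
V\in L^2_{\rm loc}(\R^3,\R),\qquad \int_{\R^3}|V||\Psi|^2\le C\|\Psi\|_{H^{1/2}}^2,
\end{equation}
with a constant $C$ of any size. This makes it possible to define the operator $\dot D_V=(D_0+V)\upharpoonright\cC$ and, on $H^{1/2}$, the form
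\[
h_V(\Psi)=\ps{\Psi,D_0\Psi}+\int_{\R^3} V|\Psi|^2 .
\]
We write $h_V-E$ for $h_V-E\|\cdot\|^2$, and $h_V\le a$ for $h_V-a\le0$. By Kato's inequality $|x|^{-1}\le\frac\pi2|D_0|$, the potential $V_\mu:=\mu*|x|^{-1}$ of any finite measure satisfies~\eqref{eq:H}. By duality, \eqref{eq:H} gives
\begin{equation}\label{eq:dual}
\|V\Psi\|_{H^{-1/2}}\le C\big\||V|^{1/2}\Psi\big\| .
\end{equation}

In polar coordinates $x=r\omega$ we set $\Psi_r=r\Psi(r\,\cdot)\in\gh:=L^2(\mathbb S^2,\C^4)$. This identifies $L^2$ with $L^2((0,\infty),\gh)$. The scalar product of $\gh$ is denoted by $(\cdot,\cdot)$. Let $L$ be the angular momentum, let $K=1+\sigma\cdot L$ act on both two-spinors, and let $\alpha_\omega=\alpha\cdot\omega$. The operator $K$ has spectrum $\mathbb Z\setminus\{0\}$ and satisfies $K^2-K=L^2$. It commutes with $\beta$ and anticommutes with $\alpha_\omega$. On $\Psi_r$ we have (see~\cite[Sec.~4.6]{Th})
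\begin{equation}\label{eq:polar}
D_0=-i\alpha_\omega\Big(\partial_r-\frac Kr\Big)+\beta=-i\alpha_\omega\partial_r+\frac{\Gamma|K|}{r}+\beta,\qquad \Gamma:=i\alpha_\omega\sgn(K).
\end{equation}
The operators $\alpha_\omega$, $\beta$ and $\Gamma$ are self-adjoint involutions. They anticommute with each other and commute with $|K|$. For $0\le\theta\le\pi/2$ we can therefore define orthogonal projectors by
\begin{equation}\label{eq:Lambda}
\boxed{\ \Lambda_\theta^\pm=\tfrac12\big(1\pm(\beta\cos\theta+\Gamma\sin\theta)\big).\ }
\end{equation}
We put $N_\theta=\Lambda_\theta^-H^{1/2}$, so that $N_0$ is Talman's space.

By Hardy's inequality, $\|\Psi\|^2_{H^1}$ is equivalent to
\[
\int_0^\infty\big(\|\Psi_r\|_\gh^2+\|\partial_r\Psi_r\|_\gh^2+r^{-2}\|K\Psi_r\|_\gh^2\big)\,dr .
\]
Hence the $\Lambda_\theta^\pm$ are bounded on $H^1$ and, by interpolation, on $H^{1/2}$. Anticommuting $\beta\cos\theta+\Gamma\sin\theta$ with~\eqref{eq:polar} gives
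\begin{equation}\label{eq:diag}
h_0(\Psi)=\pm\Big\langle\Psi,\Big(\cos\theta+\sin\theta\,\frac{|K|}{|x|}\Big)\Psi\Big\rangle\qquad\text{for }\Psi\in\Lambda_\theta^\pm H^{1/2}.
\end{equation}
Since $|K|\ge1$, the free energy on $N_\theta$ compensates the repulsion $\sin\theta/|x|$. We also have $\Lambda_\theta^+\Lambda_{\theta'}^+\Lambda_\theta^+=\cos^2(\frac{\theta-\theta'}2)\Lambda_\theta^+$, which implies
\begin{equation}\label{eq:compl}
\Lambda_{\theta'}^+H^{1/2}+N_\theta=H^{1/2}\qquad\text{for all }\theta,\theta'\in[0,\pi/2].
\end{equation}

Constant rotations of the radial components are a classical tool for the exact Coulomb problem. The splitting according to the sign of $K$ underlies the proof of the Hardy--Dirac inequality in~\cite{DELV}, and graphs over the upper spinors serve as test spaces in~\cite{MM}. Here such a rotation defines the negative space itself.

\subsection{The distinguished extension in the critical case}
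Let $Z\subset\R^3$ be a finite set and let $V$ be a real potential with
\begin{equation}\label{eq:Coulomb}
|V(x)|\le C+\sum_{z\in Z}\frac1{|x-z|}.
\end{equation}
Let $\cD_{\max}$ be the space of all $\Psi\in L^2$ for which the distribution $(D_0+V)\Psi$ on $\R^3\setminus Z$ belongs to $L^2$. These functions are $H^1$ outside any neighborhood of $Z$.

\begin{thm}[Distinguished extension]\label{thm:sa}
Under~\eqref{eq:Coulomb}, the operator $D_V=D_0+V$ is self-adjoint on
\begin{equation}\label{eq:domain}
\cD(D_V)=\Big\{\Psi\in\cD_{\max}:\ \limsup_{r\to0}\int_{|x-z|=r}|\Psi|^2<\infty\ \text{ for all }z\in Z\Big\}.
\end{equation}
This domain contains $\cD_{\max}\cap H^{1/2}$. If the potentials $V_n$ satisfy~\eqref{eq:Coulomb} with a fixed $C$ and converge to $V$ uniformly outside every neighborhood of $Z$, then $D_{V_n}\to D_V$ in the norm resolvent sense.
\end{thm}

For subcritical singularities $D_V$ is thus the extension of Nenciu~\cite{Ne} and Klaus~\cite{Kl}. Under~\eqref{eq:ELS} it is the extension of Esteban and Loss~\cite{EL}, since the latter is the limit of the truncated operators~\cite{ELS19}. Unlike the criteria in~\cite{EL,ELS19}, the boundary condition in~\eqref{eq:domain} does not involve $V$.

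It matters that $V$ is scalar. The matrix potential $-i\alpha_\omega\beta/|x|$ cancels the singular term of~\eqref{eq:polar} in the partial waves where $\beta K=1$. The operator is then not symmetric on~\eqref{eq:domain}.

\begin{thm}[Essential self-adjointness at the endpoint]\label{thm:esa}
If $V$ is real and $|V(x)|\le C+\frac{\sqrt3}2\sum_{z\in Z}|x-z|^{-1}$, then $D_0+V$ is essentially self-adjoint on $C_c^\infty(\R^3\setminus Z,\C^4)$.
\end{thm}

This by-product answers the question in the first footnote of~\cite{ELS19}. The proof uses the auxiliary term $i\alpha_\omega/(2|x|)$, as in Schmincke's work~\cite{Sc} on constants below $\sqrt3/2$. Related criteria were studied by Arai~\cite{Ar}, and we have not determined whether the endpoint can be extracted from them.

\section{Min-max formulas for the eigenvalues}\label{sec:minmax}

\subsection{General potentials}
Let $V$ satisfy~\eqref{eq:H}. Let $\gN$ be a closed subspace of $L^2$ and put $N=\gN\cap H^{1/2}$. We assume that $h_V\le a$ on $N$ for some $a\in\R$, and we set
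\[
b_E(\xi)=E\|\xi\|^2-h_V(\xi)\qquad(\xi\in N,\ E>a).
\]
These positive forms are all equivalent. We work under one of the following two conditions.
\begin{itemize}
\item[(A)] $b_E$ is closable in $L^2$, and $\int|V||\xi|^2\le C\,b_E(\xi)$ for all $\xi\in N$.
\item[(B)] $V\le|x|^{-1}+a$ and $N=N_{\pi/2}$.
\end{itemize}

For example, suppose that $V\le\nu/|x|+c$ with $0\le\nu\le\sin\theta$. By~\eqref{eq:diag} we can take $N=N_\theta$ and $a=c-\cos\theta$. With $U=\nu/|x|+c-V\ge0$ we then have
\begin{equation}\label{eq:b}
b_E(\xi)=(E-a)\|\xi\|^2+\Big\langle\xi,\frac{\sin\theta\,|K|-\nu}{|x|}\,\xi\Big\rangle+\int_{\R^3} U|\xi|^2 .
\end{equation}
The right side is a closed form on its maximal domain. Hence (A) holds if $\nu<\sin\theta$ or $\nu=0$, while $\nu=1$ is case (B). If $V\le c$, then (A) also holds for $N_{\rm free}=\one(D_0<0)H^{1/2}$ and $a=c-1$, because $b_E$ is then equivalent to $\|\cdot\|^2_{H^{1/2}}$.

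The trial spaces are the subspaces $F$ such that
\begin{equation}\label{eq:F}
F\subset H^{1/2}\qquad\text{and}\qquad F\cap H^1\text{ is dense in }H^1 .
\end{equation}
This includes all the spaces of~\cite{ELS19}, as well as the span of the Gaussians. The numerator in~\eqref{eq:minmax} is understood as $h_V(\Psi)$. Suppose that the orthogonal projector $\Lambda^-$ onto $\gN$ is bounded on $H^{1/2}$. Then $\Lambda^-F$ is dense in $N$, so~\eqref{eq:minmax} is the usual formula, with $W\subset(1-\Lambda^-)F$ and the supremum over $W\oplus\Lambda^-F$.

\begin{thm}[Min-max formula for general potentials]\label{thm:general}
Assume~\eqref{eq:H} and either {\rm(A)} or {\rm(B)}.

\smallskip\noindent{\rm(i)} The levels $\lambda^{(k)}=\lambda_F^{(k)}$ are the same for all $F$ satisfying~\eqref{eq:F}.

\smallskip\noindent{\rm(ii)} Suppose that some level exceeds $a$, and let $j\ge0$ be the number of those which do not. Then $\dot D_V$ has a self-adjoint extension $D_V$ with no spectrum in $(a,\lambda^{(j+1)})$ and with the following property. Let $\Sigma=\inf(\sigma_{\rm ess}(D_V)\cap(a,\infty))$. Then $\lambda^{(j+k)}$ is the $k$th eigenvalue of $D_V$ in $(a,\Sigma)$, counted with multiplicity, or equals $\Sigma$ if there are fewer than $k$ eigenvalues.

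\smallskip\noindent{\rm(iii)} This extension is a strong resolvent limit. In case {\rm(A)}, $\dot D_{V+\eps|V|}$ has a unique self-adjoint extension with domain in $H^{1/2}$ for small $\eps>0$, and it converges to $D_V$ as $\eps\to0$. In case {\rm(B)}, the operators $D_{\max(V,-n)}$ of Theorem~\ref{thm:sa} converge to $D_V$.

\smallskip\noindent{\rm(iv)} Suppose in addition that~\eqref{eq:Coulomb} holds and, in case {\rm(A)}, that $\limsup_{x\to z}|x-z|V(x)<1$ for all $z\in Z$. Then $D_V$ is the operator of Theorem~\ref{thm:sa}.
\end{thm}

For Talman's formula, the theorem applies to every potential which satisfies~\eqref{eq:H} and is bounded from above. For such potentials the choice of the negative space is immaterial as well.

\begin{prop}[Independence of the projectors]\label{prop:indep}
Let $V\le c$ satisfy~\eqref{eq:H}. Let $(N,a)$ be $(N_\theta,c-\cos\theta)$ or $(N_{\rm free},c-1)$. Then $\max(\lambda^{(k)},a)=\max(\lambda_T^{(k)},a)$ for all $k$, where the $\lambda_T^{(k)}$ are the levels for Talman's space $N_0$.
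\end{prop}

\subsection{Potentials between two Coulomb potentials}
We now state our main result.

\begin{thm}[Min-max formula for singularities of both signs]\label{thm:main}
Let $\mu_1,\mu_2$ be nonnegative measures of masses $\nu_1,\nu_2\in[0,1]$, and put $s_i=\sqrt{1-\nu_i^2}$. Assume that
\begin{equation}\label{eq:main}
\boxed{\ -V_{\mu_1}\le V\le V_{\mu_2}+c,\qquad 0\le c<s_1+s_2 .\ }
\end{equation}
Choose $\theta\in[0,\pi/2]$ such that $c<s_1+\cos\theta$ and $\nu_2\le\sin\theta$, the last inequality being strict if $0<\nu_2<1$. If $\mu_2$ is a multiple of a Dirac mass, place it at the origin and take $N=N_\theta$. Otherwise take
\begin{equation}\label{eq:graph}
N=\big\{(\varphi,\chi)\in H^{1/2}:\ (1+\cos\theta+\tau V_{\mu_2})\varphi+T\chi=0\big\}
\end{equation}
with $\tau>1$ close enough to $1$.

Then Theorem~\ref{thm:general} applies with $a=c-\cos\theta$ and $j=0$, and $D_V$ has no spectrum in $(c-s_2,s_1)$. For every $F$ satisfying~\eqref{eq:F}, $\lambda_F^{(k)}$ is the $k$th eigenvalue of $D_V$ in $[s_1,\Sigma)$, counted with multiplicity, or equals $\Sigma$ if there are fewer than $k$ eigenvalues. If $\nu_1,\nu_2<1$, then $\cD(D_V)\subset H^{1/2}$.
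\end{thm}

The main theorem of~\cite{ELS19} is the case $\mu_1=\nu\delta_0$, $\mu_2=0$, $\theta=0$, combined with Proposition~\ref{prop:indep} for the free projectors. The interval $(c-s_2,s_1)$ is optimal, as the potentials $-\nu_1/|x|$ and $\nu_2/|x|+c$ show. The condition on $c$ says that this interval is not empty. The relation in~\eqref{eq:graph} is the charge conjugate of the atomic balance condition discussed in~\cite{LS}.

For $\nu_1=\nu_2=1$ the interval is empty, but the formula survives.

\begin{cor}[Two critical singularities]\label{cor:critical}
Let $-|x-z|^{-1}\le V(x)\le|x|^{-1}$, where $z=0$ is allowed, and take $N=N_{\pi/2}$. For every $F$ satisfying~\eqref{eq:F}, the levels lying in $(0,1)$ are exactly the eigenvalues in $(0,1)$ of the operator of Theorem~\ref{thm:sa}, with multiplicity.
\end{cor}

The eigenvalues in $(-1,0)$ are obtained by applying the corollary to $-V$, with the two points exchanged. Indeed, the unitary map $(\varphi,\chi)\mapsto(\chi,-\varphi)$ transforms $D_0+V$ into $-(D_0-V)$.

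\section{Proof of Theorem~\ref{thm:general} on the min-max levels}\label{sec:proof-general}

This section uses the density result proved in Section~\ref{sec:proof-density} and the results of Section~\ref{sec:proof-sa}. Those proofs only use the definitions given here.

\subsection{The form $q_E$ and the independence of $F$}
Let $M\subset H^{1/2}$ be a subspace on which $h_V\le a'$, and let $E>a'$. Let $\overline M$ be the completion of $M$ for $b_E=E-h_V$, and let $\iota:\overline M\to L^2$ be the bounded extension of the inclusion. As in~\cite{DES00,DES23}, we define
\[
q_E(\Psi)=\sup_{\xi\in M}(h_V-E)(\Psi+\xi),\qquad \cV=\{\Psi\in H^{1/2}:q_E(\Psi)<\infty\}.
\]
A vector $\Psi$ lies in $\cV$ if and only if there is $\cL\Psi\in\overline M$ such that $(h_V-E)(\xi,\Psi)=b_E(\xi,\cL\Psi)$ for all $\xi\in M$. In that case
\begin{equation}\label{eq:q}
\begin{gathered}
q_E(\Psi)=(h_V-E)(\Psi)+b_E(\cL\Psi),\\
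(h_V-E)(\Psi+\xi)=q_E(\Psi)-b_E(\xi-\cL\Psi)\qquad(\xi\in M).
\end{gathered}
\end{equation}
So $q_E$ is a quadratic form, continuous for the norm $(\|\Psi\|_{H^{1/2}}^2+b_E(\cL\Psi))^{1/2}$. Neither $\cV$ nor its topology depends on $E$, and $\cC+M\subset\cV$. We put $\gamma\Psi=\Psi+\iota\cL\Psi$. Both $q_E(\Psi)$ and $\gamma\Psi$ depend only on the class of $\Psi$ modulo $M$.

We denote by $\ind q_E$ the supremum of the dimensions of the subspaces of $\cC$ on which $q_E$ is negative definite. It is nondecreasing in $E$. A superscript indicates the potential when it is not $V$.

\begin{prop}[Density]\label{prop:density}
Let $M=N$ and assume {\rm(A)} or {\rm(B)}. Then $H^1$ is continuously and densely embedded in $\cV$.
\end{prop}

Take $M=N$ and $E>a$. If $\lambda_F^{(k)}<E$, there are $\delta>0$ and a space $W$ as in~\eqref{eq:minmax} on which $q_E(\Psi)\le-\delta\operatorname{dist}_{L^2}(\Psi,\gN)^2$. Since $W\cap\gN=\{0\}$, the form $q_E$ is negative definite on $W$. Conversely, if $q_E$ is negative definite on a $k$-dimensional space $W\subset F\cap\cV$, then $W\cap N=\{0\}$ and $\lambda_F^{(k)}\le E$.

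By Proposition~\ref{prop:density}, both $F\cap\cV$ and $\cC$ are dense in $\cV$. Negative definiteness of a $k\times k$ matrix is an open condition, so $q_E$ has the same index on these two spaces. Therefore
\begin{equation}\label{eq:index}
\max(\lambda_F^{(k)},a)=\inf\{E>a:\ \ind q_E\ge k\}.
\end{equation}
The argument also applies when $a$ is replaced by the least upper bound of $h_V/\|\cdot\|^2$ on $N$. No level lies below that number, and (i) follows.

\subsection{A variational formula for the resolvent}
The next lemma is a variant of the construction in~\cite{SST,DES23}. It needs no orthogonal splitting, and it includes a Birman--Schwinger principle. For $f\in L^2$ and $\Psi\in\cC$ we put $g=(D_0+V-E)\Psi-f$ and
\begin{equation}\label{eq:I}
\begin{aligned}
I_f(\Psi)&=\inf_{\xi\in M}\big\{2\Re\ps{f,\Psi+\xi}-(h_V-E)(\Psi+\xi)\big\}\\
&=2\Re\ps{f,\Psi}-(h_V-E)(\Psi)-\sup_{\xi\in M}\big\{2\Re\ps{g,\xi}-b_E(\xi)\big\}.
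\end{aligned}
\end{equation}

\begin{lemma}[The resolvent]\label{lem:resolvent}
Assume that $q_{E'}\ge0$ on $\cC$ for some $E'>E$. Then $\|\gamma\Psi\|^2\le Cq_E(\Psi)$ on $\cC$, so that $\gamma$ extends to the Hilbert space $\mathcal G$ obtained from $(\cC,q_E)$ by quotient and completion. There is a self-adjoint extension $H$ of $\dot D_V$ with
\[
(H-E)^{-1}=R:=\gamma\gamma^*-\iota\iota^* .
\]
For all $f\in L^2$, all bounded real functions $w$ and all $\lambda>E$,
\begin{align}
\ps{f,Rf}&=\sup_{\Psi\in\cC}I_f(\Psi),\label{eq:var}\\
\ind q_E^{V-w^2}&=\rank\one_{(1,\infty)}(wRw),\label{eq:BS}\\
\ind q_\lambda&=\rank\one_{(E,\lambda)}(H).\label{eq:count}
\end{align}
\end{lemma}

\begin{proof}
For $\xi\in M$ we have $\Psi+\xi=\gamma\Psi+\iota\eta$, where $\eta=\xi-\cL\Psi$ runs over a dense subset of $\overline M$. We use~\eqref{eq:q} and the identity $\min_\eta(\|\eta\|^2+\|y+X\eta\|^2)=\ps{y,(1+XX^*)^{-1}y}$. This gives
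\begin{equation}\label{eq:Schur}
q_E^{V-w^2}(\Psi)=q_E(\Psi)-\|B^{-1/2}w\gamma\Psi\|^2,\qquad B=1+w\iota\iota^*w .
\end{equation}
For the constant $w^2=E'-E$, the left side is $q_{E'}(\Psi)\ge0$. This proves the bound on $\gamma$.

Let $\Psi\in\cC$ and $f=(D_0+V-E)\Psi$. Then $\iota^*f=\cL\Psi$. For $\Psi'\in\cC$ we have
\[
\ps{\gamma\Psi',f}=(h_V-E)(\Psi',\Psi)+b_E(\cL\Psi',\cL\Psi)=q_E(\Psi',\Psi),
\]
so $\gamma^*f$ is the class of $\Psi$ in $\mathcal G$. Hence $Rf=\gamma\Psi-\iota\cL\Psi=\Psi$. The bounded self-adjoint operator $R$ thus has dense range and is injective, and $H=E+R^{-1}$ is a self-adjoint extension of $\dot D_V$.

For a general $f$, minimizing over $\eta$ gives $I_f(\Psi)=2\Re\ps{f,\gamma\Psi}-q_E(\Psi)-\|\iota^*f\|^2$, and~\eqref{eq:var} follows.

With $Y=B^{-1/2}w\gamma$, the form~\eqref{eq:Schur} is that of $1-Y^*Y$ on $\mathcal G$. It has the same negative index as $1-YY^*$, hence as $B^{1/2}(1-YY^*)B^{1/2}=1-wRw$. This is~\eqref{eq:BS}. The choice $w^2=\lambda-E$ gives~\eqref{eq:count}.
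\end{proof}

\begin{lemma}[Truncation of the attractive part]\label{lem:trunc}
Assume that $M=N_\theta$, $V\le\sin\theta/|x|+c$ and $E>c-\cos\theta$, or that $M=N_{\rm free}$, $V\le c$ and $E>c-1$. Let $V_n=\max(V,-n)$ with $n\ge|c|$. Then $I_f^{V_n}(\Psi)\to I_f(\Psi)$ for all $f\in L^2$ and $\Psi\in\cC$. In particular, $q_E^{V_n}(\Psi)\to q_E(\Psi)$.
\end{lemma}

\begin{proof}
We have $I_f^{V_n}\le I_f$ and $g^{V_n}\to g$ in $L^2$. It remains to show that the upper limit of the suprema in~\eqref{eq:I} for $V_n$ is at most the supremum for $V$.

Almost maximizers $\xi_n$ have bounded $b_E^{V_n}(\xi_n)$. We may assume that they converge weakly in $L^2$ to some $\xi\in\gN$. For $N_{\rm free}$ they are bounded in $H^{1/2}$, so $\xi\in N$. For $N_\theta$ we extend the forms to their maximal domains in $\gN$ by~\eqref{eq:b}. In both cases, lower semicontinuity and monotone convergence give
\[
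b_E(\xi)=\sup_m b_E^{V_m}(\xi)\le\liminf_n b_E^{V_n}(\xi_n).
\]
The upper limit is therefore at most $2\Re\ps{g,\xi}-b_E(\xi)$. So it suffices to prove that $N_\theta$ is dense in the maximal domain of $b_E$.

For $\theta=0$ this domain is a weighted $L^2$ space and the claim is clear. Let $\theta>0$. Since $b_E(\xi)$ is an integral over $r$, we may assume that $\xi_r$ vanishes unless $1/m<r<m$ and $\|V(r\,\cdot)\|_{L^2(\mathbb S^2)}\le m$, for some $m$. On such functions $b_E$ is equivalent to $\int(\xi_r,|K|\xi_r)\,dr$, because $H^{1/2}(\mathbb S^2)\subset L^4(\mathbb S^2)$. We may thus assume that $\xi$ lies in the range of $\one(|K|\le m')$ for some $m'$. On this range,
\[
b_E(\xi)\le C\int_0^\infty\big(1+r^{-1}+\|V(r\,\cdot)\|_{L^1(\mathbb S^2)}\big)\|\xi_r\|_\gh^2\,dr .
\]
The right side is finite for our $\xi$, and the weight is locally integrable on $(0,\infty)$. Hence the finitely many radial components of $\xi$ can be approximated by functions in $C_c^\infty(0,\infty)$.
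\end{proof}

\subsection{Proof of (ii)--(iv)}

\subsubsection*{Step 1. Construction of an extension}
Fix $a<E''<E<E'<\lambda^{(j+1)}$. By~\eqref{eq:index}, the forms built with $N$ have index $j$ at these three energies. Choose $W\subset\cC$ of dimension $j$ on which $q_{E''}$ is negative definite, and put $M=N+W$. Then $h_V\le E''$ on $M$. We mark the objects built with $M$ by a tilde.

For $\xi\in N$ and $y\in W$, \eqref{eq:q} shows that
\begin{equation}\label{eq:bM}
\tilde b_E(\xi+y)=b_E(\xi-\cL y)-q_E(y)\quad\text{is equivalent to}\quad b_E(\xi)+\|y\|^2 .
\end{equation}
For $\lambda\ge E$ we have $\tilde q_\lambda(\Psi)=\max_{y\in W}q_\lambda(\Psi+y)$. Splitting $\cC$ into $W$ and its $q_\lambda$-orthogonal complement, we get $\ind q_\lambda=j+\ind\tilde q_\lambda$. In particular $\tilde q_{E'}\ge0$. Lemma~\ref{lem:resolvent} yields an extension $H$ with $E\notin\sigma(H)$ and
\begin{equation}\label{eq:count2}
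\ind q_\lambda=j+\rank\one_{(E,\lambda)}(H)\qquad(\lambda>E).
\end{equation}
We show next that $H$ is the limit described in (iii).

\subsubsection*{Step 2. Case (A)}
Write $\|\Psi\|_V^2=\int|V||\Psi|^2$, and let the superscript $\eps$ refer to the potential $V+\eps|V|$. By (A) and~\eqref{eq:bM}, we have $\|\xi\|_V^2\le C\tilde b_E(\xi)$ on $M$. Hence
\[
(1-C\eps)\tilde b_E\le\tilde b_E^\eps\le\tilde b_E,\qquad \tilde q^\eps_{E'}\ge\tilde q_{E'}\ge0 .
\]
For small $\eps$, Lemma~\ref{lem:resolvent} gives an operator $H^\eps$ with resolvent $R^\eps$. By~\eqref{eq:I}, $\tilde I_f^\eps(\Psi)$ increases to $\tilde I_f(\Psi)$ as $\eps\downarrow0$. By~\eqref{eq:var}, $\ps{f,R^\eps f}$ increases to $\ps{f,Rf}$. Thus $R^\eps\to R$ strongly.

To identify $H^\eps$, we note that, for $\Psi\in\cC$,
\[
0\le\tilde q_E(\Psi)=\sup_{\eta\in\overline M}\big\{\tilde q_E^\eps(\Psi)-\tilde b_E^\eps(\eta)-\eps\|\tilde\gamma^\eps\Psi+\tilde\iota\eta\|_V^2\big\}.
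\]
Taking an almost maximizing $\eta$ and using $\|\tilde\iota\eta\|_V^2\le C\tilde b^\eps_E(\eta)$, we find $\|\tilde\gamma^\eps\Psi\|_V^2\le C_\eps\,\tilde q_E^\eps(\Psi)$. The domain of $H^\eps$ lies in the sum of the ranges of $\tilde\gamma^\eps$ and $\tilde\iota$, so its elements satisfy $\|\Psi\|_V<\infty$. Since $H^\eps$ acts as $D_0+V+\eps|V|$ in the sense of distributions, \eqref{eq:dual} gives $D_0\Psi\in H^{-1/2}$, that is, $\Psi\in H^{1/2}$.

The operator $D_0+V+\eps|V|$ is symmetric on the set of all $\Psi\in H^{1/2}$ which it maps into $L^2$. Therefore $H^\eps$ is the only self-adjoint extension with domain in $H^{1/2}$.

\subsubsection*{Step 3. Case (B)}
Let $V_n=\max(V,-n)$. By Lemma~\ref{lem:trunc}, $q_{E''}^{V_n}$ is negative definite on $W$ for large $n$, so $h_{V_n}\le E''$ on $M$. Lemma~\ref{lem:resolvent} then gives operators $H_n$ with resolvents $R_n$.

We have $\tilde I_f^{V_n}(\Psi)=\min_{y\in W}I_f^{V_n}(\Psi+y)$. These quadratic polynomials in $y$ converge pointwise, and their limit has a positive definite quadratic part. Hence their minima converge. As in Step 2, we deduce that $R_n\to R$ strongly.

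Fix $n$ and write $V_n=v/|x|+V'$ with $|v|\le1$ and $V'$ bounded. In the rest of this step all objects refer to $V_n$. The quadratic form
\begin{equation}\label{eq:E}
\cE(\Psi)=\int_0^\infty\big\{(\Psi_r,|K|\Psi_r)+\Re(\Gamma\Psi_r,v\Psi_r)\big\}\frac{dr}r
\end{equation}
has a nonnegative integrand. By Fatou's lemma it is lower semicontinuous on $L^2$. For $\Psi\in H^{1/2}$ and $\Psi^\pm=\Lambda^\pm_{\pi/2}\Psi$, \eqref{eq:diag} gives
\[
\cE(\Psi)=(h_{V_n}-E)(\Psi^+)+b_E(\Psi^-)+O(\|\Psi\|^2).
\]
Together with~\eqref{eq:bM}, this shows that $\cE$ is finite on the range of $\tilde\iota$.

For $\Psi\in\cC$ we have $\gamma\Psi=\Psi^++\iota\cL\Psi^+$, so~\eqref{eq:q} gives $\cE(\gamma\Psi)\le q_E(\Psi)+C\|\gamma\Psi\|^2$. For the maximizing $y\in W$ we have $\tilde\gamma\Psi=\gamma(\Psi+y)$ and $\tilde q_E(\Psi)=q_E(\Psi+y)$. Hence $\cE(\tilde\gamma\Psi)\le C\tilde q_E(\Psi)$, and $\cE$ is finite on the range of $\tilde\gamma$ as well.

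Thus $\cE$ is finite on $\cD(H_n)$. By Lemma~\ref{lem:local} below, $H_n$ is a restriction of the operator $D_{V_n}$ of Theorem~\ref{thm:sa}. Both are self-adjoint, so they are equal.

\subsubsection*{Step 4. Conclusion}
By Steps 2 and 3, the operator $D_V:=H$ does not depend on $E$ or $W$, and it satisfies (iii). Since $E\in(a,\lambda^{(j+1)})$ was arbitrary, (ii) follows from~\eqref{eq:index} and~\eqref{eq:count2}.

Under the assumptions of (iv), the approximating potentials satisfy~\eqref{eq:Coulomb} with a fixed $C$ and converge uniformly away from $Z$. The approximating operators are those of Theorem~\ref{thm:sa}, because the domain~\eqref{eq:domain} contains $\cD_{\max}\cap H^{1/2}$. The convergence statement of that theorem now gives (iv).\qed

\section{Proof of Theorem~\ref{thm:main} on Coulomb potentials}\label{sec:proof-main}

\subsection{Proof of Proposition~\ref{prop:indep}}
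Every element of $H^{1/2}$ is the sum of an upper spinor and an element of $N$. For $N_\theta$ this is~\eqref{eq:compl}. For $N_{\rm free}$ it holds because this space consists of the spinors $(-T(1+\sqrt{1-\Delta})^{-1}\chi,\chi)$.

For the constant potential $c$, the form $h_c-(c+1)$ vanishes on upper spinors. Hence $q^c_{c+1}\ge0$. We apply Lemma~\ref{lem:resolvent} to this potential with $M=N$. By essential self-adjointness, $H=D_0+c$.

By Lemma~\ref{lem:trunc}, $q_E^{V_n}$ decreases to $q_E$ on $\cC$, so $\ind q_E=\sup_n\ind q_E^{V_n}$. With $w_n=(c-V_n)^{1/2}$, \eqref{eq:BS} gives
\begin{equation}\label{eq:BS0}
\ind q_E=\sup_n\ \rank\one_{(1,\infty)}\big(w_n(D_0+c-E)^{-1}w_n\big)\qquad(a<E<c+1).
\end{equation}
The right side does not involve $N$. For $E>c+1$ we have $\ind q_E\ge\ind q^c_E=\infty$ by~\eqref{eq:count}. The proposition now follows from~\eqref{eq:index}.\qed

\subsection{Hardy--Dirac inequalities}
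The inequalities of this subsection are known. For point charges they go back to~\cite{DES00}. For other measures we use the following bound. For $0\le E<1$ and $y,y'\in\R^3$,
\begin{equation}\label{eq:AQ}
t(y,y'):=\big\||x-y|^{-1/2}(D_0-E)^{-1}|x-y'|^{-1/2}\big\|\le\frac1{\sqrt{1-E^2}},
\end{equation}
and the inequality is strict when $y\ne y'$. The case $y=y'$ is in~\cite{CPV}, and the case $y\neq y'$ is~\cite[Thm.~1.3]{AQ}.

\begin{lemma}[Hardy--Dirac inequality]\label{lem:HD}
Let $\mu\ge0$ have mass $\nu\le\sin\theta$. For Talman's space $N_0$ and the potential $-\tau V_\mu$ with $\tau=1$, we have $q_{\cos\theta}\ge0$. If $\mu$ is not a multiple of a Dirac mass, this also holds for $\tau>1$ close to $1$. In both cases,
\begin{equation}\label{eq:P}
h_{-\tau V_\mu}\ge\cos\theta\quad\text{on}\quad\big\{(\varphi,\chi)\in H^{1/2}:\ T\varphi=(1+\cos\theta+\tau V_\mu)\chi\big\}.
\end{equation}
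\end{lemma}

\begin{proof}
Since $N_0$ is invariant under translations, a point charge may be placed at the origin. Then $h_{-\nu/|x|}\ge\cos\theta$ on $\Lambda^+_\theta H^{1/2}$ by~\eqref{eq:diag}. Hence $q_{\cos\theta}\ge0$ by~\eqref{eq:compl}.

For any other measure we have $\theta>0$. We use~\eqref{eq:AQ} with $E=\cos\theta$ and obtain
\[
\kappa:=\Big(\iint t^2\,d\mu\,d\mu\Big)^{1/2}<\frac{\nu}{\sin\theta}\le1 .
\]
Let $w$ be bounded with $w^2\le\tau V_\mu$, and let $f\in L^2$. Put $f_y=|x-y|^{-1/2}wf/V_\mu$. Then
\[
wf=\int|x-y|^{-1/2}f_y\,d\mu(y),\qquad \int\|f_y\|^2d\mu(y)\le\tau\|f\|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
|\ps{wf,(D_0-E)^{-1}wf}|\le\iint t(y,y')\|f_y\|\|f_{y'}\|\,d\mu(y)\,d\mu(y')\le\tau\kappa\|f\|^2 .
\]
For $\tau\kappa\le1$, formula~\eqref{eq:BS0} gives $\ind q_E=0$.

By Proposition~\ref{prop:density}, $q_{\cos\theta}\ge0$ on all of $\cV$. The spinors in~\eqref{eq:P} lie in $\cV$ and satisfy $\cL\Psi=0$. So~\eqref{eq:P} follows from~\eqref{eq:q}.
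\end{proof}

\subsection{End of the proof}
Put $a=c-\cos\theta<s_1$. We check that (A) or (B) holds and that $\lambda^{(1)}\ge s_1$.

\subsubsection*{Step 1. A repulsive point charge}
Conditions (A) and (B) were checked after~\eqref{eq:b}. By Lemma~\ref{lem:HD}, the first Talman level of $-V_{\mu_1}$ is at least $s_1$. Since $s_1>-\cos\theta$, Proposition~\ref{prop:indep} gives the same bound for the space $N_\theta$. The levels are monotone in the potential, so $\lambda^{(1)}\ge s_1$ for $V$.

\subsubsection*{Step 2. Other repulsive charges}
Put $\rho_1=1+s_1+V_{\mu_1}$ and $\rho_2=1+\cos\theta+\tau V_{\mu_2}$. The equation $\rho_2\varphi+T\chi=0$, taken in the sense of distributions, defines a closed subspace $\gN$ of $L^2$. Applying~\eqref{eq:P} to $(\chi,-\varphi)$ gives $h_{\tau V_{\mu_2}}\le-\cos\theta$ on $N$. Hence
\[
b_E(\xi)\ge\int_{\R^3}\big\{E-a+(\tau-1)V_{\mu_2}+(V_{\mu_2}+c-V)\big\}|\xi|^2\qquad(\xi\in N).
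\]
On the other hand, $\ps{\varphi,T\chi}=-\int\rho_2|\varphi|^2$ on $N$. So $b_E$ is equivalent to $\int(1+V_{\mu_2}+|V|)|\xi|^2$, and (A) holds.

Consider the bounded map $\mathcal T:H^{1/2}\to H^{-1/2}$ given by
\[
\mathcal T(\varphi,\chi)=(\rho_2\varphi+T\chi,\ \rho_1\chi-T\varphi).
\]
We have $\Re\ps{\Psi,\mathcal T\Psi}=\int(\rho_2|\varphi|^2+\rho_1|\chi|^2)$. By~\eqref{eq:dual},
\[
\|\Psi\|_{H^{1/2}}\le C\|\mathcal T\Psi\|_{H^{-1/2}}+C\big(\Re\ps{\Psi,\mathcal T\Psi}\big)^{1/2}.
\]
This implies $\|\Psi\|_{H^{1/2}}\le C\|\mathcal T\Psi\|_{H^{-1/2}}$. The same bound holds for the adjoint, in which $T$ is replaced by $-T$. So $\mathcal T$ is an isomorphism. Therefore $H^{1/2}=P+N$, where $P$ is the kernel of the second component of $\mathcal T$.

By~\eqref{eq:P}, we have $h_V\ge h_{-V_{\mu_1}}\ge s_1$ on $P$. Hence $q_{s_1}\ge0$ and $\lambda^{(1)}\ge s_1$.

\subsubsection*{Step 3. Conclusion}
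Theorem~\ref{thm:general} now gives the min-max formula, and shows that $D_V$ has no spectrum in $(c-\cos\theta,s_1)$. By part (iii), $D_V$ does not depend on $\theta$ or $\tau$. We can thus let $\cos\theta$ tend to $s_2$.

Suppose finally that $\nu_1,\nu_2<1$, so that we are in case (A). We have $V-\eps|V|\ge-(1+\eps)V_{\mu_1}$. For small $\eps$, the first level of $V-\eps|V|$ therefore exceeds $a$. The argument of Step 2 in Section~\ref{sec:proof-general}, applied with $M=N$ to the pair of potentials $V-\eps|V|$ and $V$, gives $\cD(D_V)\subset H^{1/2}$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
We are in case (B) with $a=0$. By~\cite{ELS19}, the Talman levels of $-|x-z|^{-1}$ are the Dirac--Coulomb eigenvalues, which tend to $1$. Proposition~\ref{prop:indep} and monotonicity give $\lim_k\lambda^{(k)}\ge1$ for $V$. Parts (i), (ii) and (iv) of Theorem~\ref{thm:general} conclude the proof.
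\end{proof}

\section{Proof of Proposition~\ref{prop:density} on the space $\cV$}\label{sec:proof-density}

In case (B) we subtract a constant from $V$ so that $a=0$, and we put $U=|x|^{-1}-V\ge0$. The form $b_E(\xi)$ controls $\int|V||\xi|^2$ in case (A) and $\int U|\xi|^2$ in case (B). With~\eqref{eq:H} and Hardy's inequality, this gives
\[
|(h_V-E)(\xi,\Psi)|\le Cb_E(\xi)^{1/2}\|\Psi\|_{H^1}.
\]
So the embedding is continuous.

We prove density by duality. Since $b_E$ is closable, $\iota$ is injective and we regard $\overline N$ as a subspace of $\gN$. Every continuous linear functional on $\cV$ has the form
\[
\ell(\Psi)=\ps{f,\Psi}+b_E(\xi,\cL\Psi)\qquad\text{with }f\in H^{-1/2},\ \xi\in\overline N .
\]
If $\ell$ vanishes on $\cC$, then
\begin{equation}\label{eq:xi}
(D_0+V-E)\xi=-f
\end{equation}
in the sense of distributions. We have to deduce that $\ell=0$.

\subsection{Case (A)}
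We have $\int|V||\xi|^2<\infty$. By~\eqref{eq:dual} and~\eqref{eq:xi}, $D_0\xi\in H^{-1/2}$. Thus $\xi\in H^{1/2}\cap\gN=N$. For all $\Psi\in\cV$ we get $b_E(\xi,\cL\Psi)=(h_V-E)(\xi,\Psi)=-\ps{f,\Psi}$, as required.

\subsection{Case (B)}
Now $\xi$ need not belong to $H^{1/2}$. Let $\Pi=\one(|K|=1)$. By~\eqref{eq:b}, both $\int U|\xi|^2$ and $\int|(1-\Pi)\xi|^2/|x|$ are finite. Then~\eqref{eq:dual} and~\eqref{eq:xi} give
\begin{equation}\label{eq:g}
g:=\Big(D_0+\frac{\Pi}{|x|}\Big)\xi\in H^{-1/2}.
\end{equation}

\subsubsection*{Step 1. Growth at the origin}
Let $J_n=(e^{-2n},e^{-n})$ with $n\ge1$, and let $u(r)=\Pi\xi_r$. We claim that
\begin{equation}\label{eq:X}
X_n:=\int_{J_n}\|u(r)\|_\gh^2\,\frac{dr}r\le Cn^2 .
\end{equation}
Fix a smooth function $\zeta$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define $\Phi\in H^1$ by
\[
\Phi_r=\zeta(r)\int_{J_n\cap(0,r)}i\alpha_\omega u(t)\,\frac{dt}t .
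\]
Then $\|\Phi_r\|_\gh^2\le CnX_n$, and $\Phi_r=0$ for $r<e^{-2n}$. Since $(\Gamma+1)u=0$, formula~\eqref{eq:polar} gives
\[
\ps{g,\Phi}=\int_0^\infty(u,-i\alpha_\omega\partial_r\Phi_r+\beta\Phi_r)\,dr=X_n+O\big(\sqrt{nX_n}\big).
\]
By the dual form of Kato's inequality,
\[
\|\Phi\|_{H^{1/2}}^2\le C\big\||x|^{1/2}D_0\Phi\big\|^2\le C\int_0^1\Big(r\|\partial_r\Phi_r\|_\gh^2+\frac{\|\Phi_r\|_\gh^2}r\Big)dr\le Cn^2X_n .
\]
Hence $X_n\le Cn\sqrt{X_n}$, which is~\eqref{eq:X}.

\subsubsection*{Step 2. Logarithmic cut-off}
Let $\eta_n(r)$ be $0$ below $J_n$, $1$ above $J_n$, and affine in $\log r$ on $J_n$. Then $|\eta_n'|\le1/(nr)$. By Hardy's inequality, interpolation and duality, the multipliers $\eta_n$ are uniformly bounded on $H^s$ for $|s|\le1$. They tend strongly to the identity on $H^{1/2}$, since $C_c^\infty(\R^3\setminus\{0\})$ is dense there.

By~\eqref{eq:g},
\[
D_0(\eta_n\xi)=\eta_ng-\frac{\eta_n\Pi\xi}{|x|}-i\eta_n'\alpha_\omega\xi\in H^{-1/2}.
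\]
So $\eta_n\xi\in N$. By~\eqref{eq:b} and dominated convergence, $\eta_n\xi\to\xi$ in $\overline N$. For $\Psi\in\cV$, \eqref{eq:xi} gives
\[
b_E(\eta_n\xi,\cL\Psi)=(h_V-E)(\eta_n\xi,\Psi)=-\ps{f,\eta_n\Psi}+\ps{-i\eta_n'\alpha_\omega\xi,\Psi}.
\]
The last term is bounded by
\[
\frac{(X_n+C)^{1/2}}{n}\Big(\int_{|x|<e^{-n}}\frac{|\Psi|^2}{|x|}\Big)^{1/2},
\]
which tends to $0$ by~\eqref{eq:X}. In the limit we obtain $\ell(\Psi)=0$.\qed

\begin{remark}
The proposition is false for $V=\nu/|x|$ and $N=N_\theta$ when $\sqrt3/2<\nu=\sin\theta<1$. This is why Theorem~\ref{thm:main} asks for a strict inequality. Indeed, in one of the partial waves with $|K|=1$, the norm of $\cV$ controls $\|p'-\cos\theta\,p/r\|$, where $p$ is the radial part of $\Lambda^+_\theta\Psi$. On $H^1_0(0,\infty)$ this quantity is at least $(1-2\cos\theta)\|p'\|$. So the element of $\cV$ given by $p=r^{\cos\theta}e^{-r}$ is not a limit of $H^1$ functions.
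\end{remark}

\section{Proof of Theorems~\ref{thm:sa} and~\ref{thm:esa} on self-adjointness}\label{sec:proof-sa}

\subsection{Behavior at a singularity}
Let $\Psi\in\cD_{\max}$, and place a given point of $Z$ at the origin. Fix a radial cut-off $\zeta$, equal to $1$ near $0$ and supported in a closed ball of radius less than $1$ which contains no other point of $Z$. On this ball write $V=v/|x|+V'$, with $v$ real, $|v|\le1$ and $V'$ bounded. By~\eqref{eq:polar}, the function $\psi(r)=(\zeta\Psi)_r$ solves
\begin{equation}\label{eq:ODE}
\psi'=\frac{K-i\alpha_\omega v}{r}\,\psi+i\alpha_\omega f
\end{equation}
for some $f$. The norms of $\psi$ and $f$ in $L^2((0,1),\gh)$ are at most
\[
A:=C\big(\|\Psi\|+\|(D_0+V)\Psi\|\big),
\]
where $C$ depends only on $\zeta$, $Z$ and the constant in~\eqref{eq:Coulomb}. We introduce four real functions of $r$:
\begin{gather*}
m=\|\psi\|_\gh^2,\qquad Q=(\psi,\sgn(K)\psi),\qquad J=(\psi,\alpha_\omega\psi),\\
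e=(\psi,|K|\psi)+\Re(\Gamma\psi,v\psi)\ \ge\ (\psi,(|K|-1)\psi)\ \ge\ 0 .
\end{gather*}
The first three are locally absolutely continuous on $(0,1]$ and vanish at $r=1$. For small $r$ we have $m(r)=\int_{|x|=r}|\Psi|^2$.

\begin{lemma}[Alternative at a singularity]\label{lem:local}
If $\int_0^1e\,dr/r=\infty$, then $Q\to-\infty$ and $m\to\infty$ as $r\to0$. Otherwise, $\sup m\le CA^2$ and $\liminf_{r\to0}|J(r)|=0$.
\end{lemma}

\begin{proof}
Since $v$ is scalar, it commutes with $\alpha_\omega$, and $\Re(\psi,i\alpha_\omega v\psi)=0$. From~\eqref{eq:ODE} we obtain
\begin{align}
Q'&=\frac{2e}r-2\Re(\Gamma\psi,f),\label{eq:Qprime}\\
\Big|m'-\frac{2Q}r\Big|&\le\frac{2e}r+2\|\psi\|_\gh\|f\|_\gh .\label{eq:mprime}
\end{align}
In the second line we used $|K-\sgn K|=|K|-1$. The first assertion follows from~\eqref{eq:Qprime} and $m\ge|Q|$.

Both $\|\Gamma\psi+v\psi\|_\gh^2$ and $\|\psi+v\Gamma\psi\|_\gh^2$ are at most $2e$. Moreover,
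\begin{align*}
Q&=\Re(\Gamma\psi+v\psi,i\alpha_\omega\psi),\\
2J&=(\psi+v\Gamma\psi,\alpha_\omega\psi)-(\Gamma\psi,\alpha_\omega(\Gamma\psi+v\psi)).
\end{align*}
Therefore
\begin{equation}\label{eq:QJ}
Q^2\le2em\qquad\text{and}\qquad J^2\le2em .
\end{equation}

Assume now that $\int_0^1e\,dr/r<\infty$. By~\eqref{eq:Qprime}, $Q$ has a finite limit at $0$. By~\eqref{eq:mprime}, $m(r)=O(\log(1/r))$ as $r\to0$. Then~\eqref{eq:QJ} gives
\[
\int_0^{1/2}\frac{Q^2+J^2}{r\log(1/r)}\,dr<\infty .
\]
The weight is not integrable at $0$, so $Q(0+)=0$ and $\liminf|J|=0$.

Integrating~\eqref{eq:Qprime} from $0$, we find $\int_0^1e\,dr/r\le A^2$ and $Q(r)\ge-2A(\int_0^rm)^{1/2}$. Integrating~\eqref{eq:mprime} from $r$ to $1$ then gives
\[
m(r)\le4A^2+4A\int_0^1\Big(\int_0^tm\Big)^{1/2}\frac{dt}t .
\]
The right side is finite by the logarithmic bound. Thus $m_*=\sup m$ is finite and satisfies $m_*\le4A^2+8A\sqrt{m_*}$. This implies $m_*\le CA^2$.
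\end{proof}

\subsection{Proof of Theorem~\ref{thm:sa}}
By the lemma, the upper limit in~\eqref{eq:domain} may be replaced by a lower limit. If $\Psi\in H^{1/2}$, then $\int_0^1m\,dr/r<\infty$ by Kato's inequality. Hence $\cD_{\max}\cap H^{1/2}\subset\cD(D_V)$.

\subsubsection*{Step 1. Symmetry}
Let $\Psi\in\cD(D_V)$, and let $\Omega$ be the complement of small balls of radii $r_z$ centered at the points of $Z$. The divergence theorem gives
\[
2\operatorname{Im}\int_\Omega\Psi^*(D_0+V)\Psi=\sum_{z\in Z}J_z(r_z),
\]
where $J_z$ is the function $J$ at the point $z$. By the lemma, we can let the radii tend to $0$ in such a way that the right side tends to $0$. So $\ps{\Psi,D_V\Psi}$ is real, and $D_V$ is symmetric.

\subsubsection*{Step 2. Self-adjointness}
Let $V_n$ be as in the statement. Suppose that $f_n\rightharpoonup f$ in $L^2$ and that $\Psi_n\in\cD(D_{V_n})$ solves $(D_{V_n}\mp i)\Psi_n=f_n$. By symmetry, $\|\Psi_n\|\le\|f_n\|$. The sequence is bounded in $H^1$ outside any neighborhood of $Z$. By the lemma,
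\[
\int_{|x-z|<t}|\Psi_n|^2\le Ct
\]
for small $t$, uniformly in $n$. So a subsequence converges weakly in $L^2$ and strongly in $L^2_{\rm loc}$. Its limit $\Psi$ satisfies the same bound and solves $(D_0+V\mp i)\Psi=f$ outside $Z$. Hence $\liminf m<\infty$ at each point of $Z$, and $\Psi\in\cD(D_V)$.

We apply this to $V_n=\max(-n,\min(V,n))$ and $f_n=f$. In this case a solution $\Psi_n\in H^1$ exists. We conclude that $D_V\mp i$ are onto, so $D_V$ is self-adjoint.

\subsubsection*{Step 3. Convergence of the resolvents}
We end with the compactness argument of~\cite[Sec.~6]{ELS19}. Let $\|f_n\|=1$ and put
\[
\Psi_n=(D_{V_n}-i)^{-1}f_n,\qquad u_n=\Psi_n-(D_V-i)^{-1}f_n .
\]
Along any subsequence on which $f_n\rightharpoonup f$, Step 2 shows that both terms of $u_n$ converge in $L^2_{\rm loc}$ to $(D_V-i)^{-1}f$. So $u_n\to0$ in $L^2_{\rm loc}$.

Let $\eta$ be smooth, equal to $0$ near $Z$ and to $1$ outside a compact set. Then $\eta u_n\in H^1$, and
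\[
(D_V-i)(\eta u_n)=\eta(V-V_n)\Psi_n-i(\alpha\cdot\nabla\eta)u_n\longrightarrow0\quad\text{in }L^2 .
\]
Hence $\eta u_n\to0$, and therefore $u_n\to0$ in $L^2$. Since the $f_n$ were arbitrary, the resolvents converge in norm.\qed

\subsection{Proof of Theorem~\ref{thm:esa}}
We can now take $|v|\le\sqrt3/2$. Then
\[
\big\|(v+\tfrac i2\alpha_\omega)\psi\big\|_\gh^2=\|v\psi\|_\gh^2+\tfrac14\|\psi\|_\gh^2\le\|\psi\|_\gh^2 .
\]
Since $Q=(\Gamma\psi,i\alpha_\omega\psi)$, this gives
\[
e+\tfrac12Q\ge\|\psi\|_\gh^2+\Re\big(\Gamma\psi,(v+\tfrac i2\alpha_\omega)\psi\big)\ge0 .
\]
By~\eqref{eq:Qprime}, $(rQ)'\ge-2r\|\psi\|_\gh\|f\|_\gh$. For $r<r_0$ we deduce
\[
rQ(r)\le r_0\big(Q(r_0)+2A^2\big).
\]
If $Q\to-\infty$, we can choose $r_0$ so that the right side equals $-\delta<0$. Then $m(r)\ge\delta/r$ for $r<r_0$, which contradicts $\Psi\in L^2$.

The first case of Lemma~\ref{lem:local} therefore never occurs, and $\cD_{\max}=\cD(D_V)$. The adjoint of $(D_0+V)\upharpoonright C_c^\infty(\R^3\setminus Z,\C^4)$ has domain $\cD_{\max}$, so it is self-adjoint.\qed

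\begin{thebibliography}{99}

\bibitem{AQ} H.~Ammari and J.~Qiu, \emph{The concentration conjecture for Dirac--Coulomb operators}, preprint, arXiv:2610.28193 (2026).

\bibitem{Ar} M.~Arai, \emph{On essential selfadjointness, distinguished selfadjoint extension and essential spectrum of Dirac operators with matrix valued potentials}, Publ. RIMS Kyoto Univ. \textbf{19} (1983), 33--57.

\bibitem{CPV} B.~Cassano, F.~Pizzichillo and L.~Vega, \emph{A Hardy-type inequality and some spectral characterizations for the Dirac--Coulomb operator}, Rev. Mat. Complut. \textbf{33} (2020), 1--18.

\bibitem{DD} S.~N. Datta and G.~Devaiah, \emph{The minimax technique in relativistic Hartree--Fock calculations}, Pramana \textbf{30} (1988), 387--405.

\bibitem{DELV} J.~Dolbeault, M.~J. Esteban, M.~Loss and L.~Vega, \emph{An analytical proof of Hardy-like inequalities related to the Dirac operator}, J. Funct. Anal. \textbf{216} (2004), 1--21.

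\bibitem{DES00} J.~Dolbeault, M.~J. Esteban and \'E.~S\'er\'e, \emph{On the eigenvalues of operators with gaps. Application to Dirac operators}, J. Funct. Anal. \textbf{174} (2000), 208--226; corrigendum, ibid. \textbf{284} (2023).

\bibitem{DES23} J.~Dolbeault, M.~J. Esteban and \'E.~S\'er\'e, \emph{Distinguished self-adjoint extension and eigenvalues of operators with gaps. Application to Dirac--Coulomb operators}, J. Spectr. Theory \textbf{13} (2023), 491--524.

\bibitem{ELS19} M.~J. Esteban, M.~Lewin and \'E.~S\'er\'e, \emph{Domains for Dirac--Coulomb min-max levels}, Rev. Mat. Iberoam. \textbf{35} (2019), 877--924.

\bibitem{ELS21} M.~J. Esteban, M.~Lewin and \'E.~S\'er\'e, \emph{Dirac--Coulomb operators with general charge distribution. I. Distinguished extension and min-max formulas}, Ann. H. Lebesgue \textbf{4} (2021), 1421--1456.

\bibitem{EL} M.~J. Esteban and M.~Loss, \emph{Self-adjointness for Dirac operators via Hardy--Dirac inequalities}, J. Math. Phys. \textbf{48} (2007), 112107.

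\bibitem{EPS} W.~D. Evans, P.~Perry and H.~Siedentop, \emph{The spectrum of relativistic one-electron atoms according to Bethe and Salpeter}, Comm. Math. Phys. \textbf{178} (1996), 733--746.

\bibitem{Kl} M.~Klaus, \emph{Dirac operators with several Coulomb singularities}, Helv. Phys. Acta \textbf{53} (1980), 463--482.

\bibitem{LS} M.~Lewin and \'E.~S\'er\'e, \emph{Spectral pollution and how to avoid it}, Proc. London Math. Soc. \textbf{100} (2010), 864--900.

\bibitem{MM} S.~Morozov and D.~M\"uller, \emph{On the minimax principle for Coulomb--Dirac operators}, Math. Z. \textbf{280} (2015), 733--747.

\bibitem{Ne} G.~Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. \textbf{48} (1976), 235--247.

\bibitem{SST} L.~Schimmer, J.~P. Solovej and S.~Tokus, \emph{Friedrichs extension and min-max principle for operators with a gap}, Ann. Henri Poincar\'e \textbf{21} (2020), 327--357.

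\bibitem{Sc} U.-W. Schmincke, \emph{Essential selfadjointness of Dirac operators with a strongly singular potential}, Math. Z. \textbf{126} (1972), 71--81.

\bibitem{Ta} J.~D. Talman, \emph{Minimax principle for the Dirac equation}, Phys. Rev. Lett. \textbf{57} (1986), 1091--1094.

\bibitem{Th} B.~Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
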